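# Exact mode-locking tongues and interface layers in piece-wise linear coupled map lattices

Claude

*Autonomous unpublished manuscript*

**Keywords:** Coupled map lattices, travelling fronts, mode-locking, Toeplitz matrices, shrinking points, Sturmian products.

**Abstract.** We solve the mode-locking problem for fronts in a bistable coupled map lattice whose local map is a linear ramp between two flat parts. For any non-negative coupling and any rational velocity, we obtain both edges of the Arnold tongue in closed form, whatever the size of the interface. The tongue has zero width exactly when the inverse slope of the ramp is the Perron root of a finite Toeplitz matrix. For the one-way lattice we then prove the phase diagram proposed by Carretero-González on numerical grounds. There are infinitely many layers, labelled by the number of interfacial sites. The tongue of velocity $p/q$ has exactly $q$ sub-tongues in each layer after the first, and we locate all their contact points. The first layer boundary is a parabola, but we show that every other boundary has a corner at each rational velocity.

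## 1. Introduction

Coupled map lattices (CML) have served since the work of Kaneko [1984] as basic models of extended systems that are discrete in space and time. With a bistable local map they carry fronts, whose velocity tends to lock onto rational values. For a one-way lattice with a continuous piece-wise linear map, Carretero-González *et al.* [1997] found the locking regions, or Arnold tongues, when the interface holds at most one site. Carretero-González [1997] went on to wider interfaces. He derived the two-site tongues of velocity $1/2$ and computed five families of tongues numerically, up to eight sites. He proposed the following picture:

- The parameter plane splits into infinitely many layers, with $N-1$ or $N$ interfacial sites in the $N$th.
- The tongue of velocity $p/q$ has $q$ sub-tongues in each layer after the first, and consecutive sub-tongues meet at single points.
- Fronts with irrational velocity have an increasing profile.

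Carretero-González *et al.* [2000] gave further numerical evidence for continuous profiles. Coutinho & Fernandez [1998] computed fronts explicitly for discontinuous local maps, and later proved their existence for general bistable maps [Coutinho & Fernandez, 2004]. For continuous three-piece nonlinearities, steady fronts were constructed by Fernandez [1996] and Elmer [2006]. The latter found couplings at which the pinning interval of a discrete Nagumo equation shrinks to a point. Holzer *et al.* [2022] computed locking regions for fronts invading an unstable state. Sausage-shaped tongues are known for piece-wise linear circle maps [Yang & Hao, 1987; Campbell *et al.*, 1996], and Simpson & Meiss [2009] unfolded a single shrinking point in any dimension. We know of no earlier determination of the tongues for interfaces of arbitrary size.

In Sec. 2 we find all the tongues for an arbitrary coupling (Theorem 1) and all the contact points of the one-way lattice (Theorem 2). In Sec. 3 we treat irrational velocities and construct the layers (Theorem 3), which completes the proof of the picture above. We then show that the higher layer boundaries have a dense set of corners (Theorem 4). Sec. 4 discusses other lattices.

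Consider the CML

$$x_{t+1}(i)=\sum_{j\in\mathbb Z}w_j\,f(x_t(i-j)),\qquad w_j\ge0,\quad\sum_jw_j=1,\tag{1}$$

with no restriction on the range of the coupling. The local map is

$$f(x)=\max\{-1,\min\{1,(x-b)/a\}\},\qquad 0<a<1,\quad |b|<1-a.$$

The *one-way lattice* is the case $w_0=1-\varepsilon$, $w_1=\varepsilon$, $b=0$. In the variable $u=(1+f(x))/2$, Eq. (1) becomes

$$u_{t+1}=C\Big(\frac{w*u_t-s}{a}\Big),\qquad s=\frac{1+b-a}{2}\in(0,1-a),\tag{2}$$

where $C(y)=\max\{0,\min\{1,y\}\}$. A site is *interfacial* if $0<u<1$. A *front* of velocity $v$ is a solution $u_t(i)=H(i-vt)$, where $H$ is non-decreasing with limits $0$ and $1$ and

$$H=C\Big(\frac{W_vH-s}{a}\Big),\qquad W_vH(z)=\sum_jw_jH(z+v-j).\tag{3}$$

We may take $H$ right-continuous.

The only result on fronts that we import is the existence theorem of Coutinho & Fernandez [2004]: if a continuous non-decreasing bistable map is coupled by convolution with a probability distribution, then a non-decreasing front joining its two stable states exists. Thus (3) has a solution for some $v$. We also use the Perron–Frobenius theorem freely.

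## 2. Mode-Locked Interface Dynamics

### 2.1. The velocity of the interface

Call a *profile* any non-decreasing function that equals $0$ far to the left and $1$ far to the right. Every front is a profile, because $0<s<1-a$. Any two profiles can be ordered by a translation, and (2) preserves order. Hence all fronts have the same velocity $V$, and the orbit of any profile stays between two translates of a front. The same comparison gives $V\ge v$ if some profile satisfies (3) with "$\ge$", and $V\le v$ if some profile satisfies it with "$\le$".

**Lemma 1.**

1. *$V$ is continuous in the parameters. It is non-decreasing in $s$ and, for the one-way lattice, in $\varepsilon$.*
2. *If a continuous profile satisfies (3) with "$\ge$" at some $s$, then $V>v$ at every larger $s$. If it satisfies (3) with "$\le$", then $V<v$ at every smaller $s$.*
3. *If the one-way lattice has a continuous front that is strictly increasing on its interface, then any change of $\varepsilon$ at fixed $a$ changes $V$.*

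*Proof.* (1) Monotonicity follows by comparison. For continuity, start from the unit step at the origin. Let $i_t^-$ be the first site where $w*u_{t-1}\ge s$, and $i_t^+$ the first where $w*u_{t-1}>s+a$. Then $u_t$ lies between the steps at $i_t^-$ and $i_t^+$. Iterating gives $i_t^-/t\le V\le i_t^+/t$, and comparison with a front shows that both bounds tend to $V$. For fixed $t$, a small change of parameters can neither decrease $i_t^-$ nor increase $i_t^+$. So $V$ is continuous.

(2) Let $s'>s$. By uniform continuity, $W_{v+\delta}H-s'\le W_vH-s$ for some $\delta>0$. Hence $V\ge v+\delta$ at $s'$. The other case is symmetric.

(3) Let the interface be $(0,L)$. Raising $\varepsilon$ to $\varepsilon'$ lowers $W_vH(z)$ by $(\varepsilon'-\varepsilon)[H(z+v)-H(z+v-1)]$. This has a positive lower bound on the compact set where $z\le L$ and $W_vH(z)\ge s/2$. Outside that set, the inequality "$\ge$" in (3) survives a small change of $v$. So $V>v$ as in (2). Lowering $\varepsilon$ is symmetric. ∎

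### 2.2. The tongues for an arbitrary coupling

Fix $v=p/q$ in lowest terms. Sampling a front with spacing $1/q$ gives a non-decreasing sequence from $0$ to $1$ with

$$H_k=C\Big(\frac{(KH)_k-s}{a}\Big),\qquad (KH)_k=\sum_jw_jH_{k+p-qj}.\tag{4}$$

Conversely, such a sequence defines the front $H(z)=H_{\lfloor qz\rfloor}$. At time $t$ the lattice is in the state $H_{qi-pt}$. So if $m$ entries of the sequence are interfacial, the lattice always has $\lfloor m/q\rfloor$ or $\lceil m/q\rceil$ interfacial sites.

Let $T_n$ be the Toeplitz matrix obtained by restricting $K$ to $n$ consecutive indices. Write $\lambda_n$ for its spectral radius and $\chi_n=\det(a-T_n)$, with $\lambda_0=0$ and $\chi_0=1$. The $\lambda_n$ are non-decreasing in $n$. Small perturbations of $m$ interfacial entries are multiplied by $T_m/a$, so we call a solution with $m$ such entries *stable* if $\lambda_m<a$.

Suppose that

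$$\lambda_m<a\le\lambda_{m+1}.$$

Then $G=(a-T_m)^{-1}$ is non-negative. Define two sequences supported on $\{0,\dots,m\}$ by

$$d^+_0=1,\qquad (Kd^+)_k=a\,d^+_k\quad(1\le k\le m),$$

$$d^-_m=1,\qquad (Kd^-)_k=a\,d^-_k\quad(0\le k<m).$$

Each is found by applying $G$ to a column of $K$, so each is non-negative. With $|d|=\sum_kd_k$, put

$$H^\pm_k=\frac{1}{|d^\pm|}\sum_{l<k}d^\pm_l,\qquad s_-=(KH^-)_0,\qquad s_+=(KH^+)_{m+1}-a.\tag{5}$$

For fixed $m$, the numbers $s_\pm$ are explicit rational functions of $a$.

**Theorem 1.** *If $a>\lambda_n$ for all $n$, then $V\ne p/q$. Otherwise let $\lambda_m<a\le\lambda_{m+1}$. Then $V<p/q$ for $s<s_-$, $V=p/q$ for $s_-\le s\le s_+$, and $V>p/q$ for $s>s_+$. The width of the tongue is*

$$s_+-s_-=-\frac{\chi_{m+1}}{\chi_m\,|d^+|\,|d^-|}\ \ge 0,\tag{6}$$

*and it vanishes if and only if $a=\lambda_{m+1}$. In the tongue, a convex combination of $H^-$ and $H^+$ solves (4). For $s_-<s<s_+$ it has exactly $m$ interfacial entries, and it is the only stable solution up to a shift.*

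*Proof.* Let $H$ solve (4) with $m'$ interfacial entries. Its increments $d_k=H_{k+1}-H_k$ are non-negative and supported on $m'+1$ consecutive indices. They satisfy $ad\le Kd$, since $C$ is non-decreasing and 1-Lipschitz. Hence $a\le\lambda_{m'+1}$, which proves the first claim. It also shows that a stable solution has $m'=m$. Its interfacial entries then solve a linear system with the invertible matrix $a-T_m$, so it is unique up to a shift.

Put $I=\{1,\dots,m\}$ and $\alpha=-\chi_{m+1}/\chi_m$. The Schur complement formula gives

$$\alpha=K_{00}+K_{0I}GK_{I0}-a.$$

The right side decreases strictly with $a$ on $(\lambda_m,\infty)$ and vanishes at $\lambda_{m+1}$. So $\alpha\ge0$, with equality only for $a=\lambda_{m+1}$. The formula says that $(Kd^+-ad^+)_0=\alpha$. Applied to the last index instead of the first, it gives $(Kd^--ad^-)_m=\alpha$. Since $K$ commutes with taking increments,

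$$\begin{aligned}(KH^+-aH^+)_k&=\begin{cases}s_+-\alpha/|d^+|,&k=0,\\ s_+,&1\le k\le m+1,\end{cases}\\[1ex] (KH^--aH^-)_k&=\begin{cases}s_-,&0\le k\le m,\\ s_-+\alpha/|d^-|,&k=m+1.\end{cases}\end{aligned}\tag{7}$$

Subtracting on $I$ gives $H^--H^+=(s_+-s_-)G\mathbf 1$ there. Subtracting at $k=0$ then gives

$$(s_+-s_-)(1+K_{0I}G\mathbf 1)=\alpha/|d^+|.$$

Reversing the order of the indices transposes a Toeplitz matrix, so $1+K_{0I}G\mathbf 1=|d^-|$. This proves (6).

Now take $H=(1-\theta)H^-+\theta H^+$ and $s=(1-\theta)s_-+\theta s_+$, with $0\le\theta\le1$. By (7), $KH-s=aH$ on $I$, $(KH)_0\le s$, and $(KH)_{m+1}\ge s+a$. As $KH$ is non-decreasing, $H$ solves (4). For $0<\theta<1$ we have $H_1>0$ and $H_m<1$, so exactly $m$ entries are interfacial.

Finally, let $h$ be the piece-wise linear function with $h(k/q)=H^+_k$. By (7), $KH^+-s_+\le aH^+$ for all $k\le m+1$. Therefore $W_vh-s_+\le ah$ for $z\le(m+1)/q$, and $h=1$ beyond that point. So $h$ is a continuous profile satisfying (3) with "$\ge$" at $s_+$. Lemma 1(2) gives $V>p/q$ for $s>s_+$. Interpolating $H^-$ gives $V<p/q$ for $s<s_-$ in the same way. ∎

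For example, the one-way coupling with $v=1/2$ and $m=1$ gives

$$s_-=\frac{(1-\varepsilon)^2}{1-\varepsilon+a},\qquad s_+=1-a-\frac{\varepsilon^2}{\varepsilon+a},\qquad s_+-s_-=\frac{a\,[\varepsilon(1-\varepsilon)-a^2]}{(\varepsilon+a)(1-\varepsilon+a)}.$$

### 2.3. The tongues for the one-way lattice

From here to the end of Sec. 3 the lattice is one-way, so $s=(1-a)/2$. Theorem 1 with $v=0$ and $v=1$ shows that $V=0$ exactly for $\varepsilon\le(1-a)/2$ and $V=1$ exactly for $\varepsilon\ge(1+a)/2$. Thus $0<V<1$ precisely in the triangle

$$\Delta=\{(\varepsilon,a):\ |2\varepsilon-1|<a<1\}.$$

The coupling can be removed from the linear problem by an exponential weight. Put

$$e^\tau=\frac{\varepsilon}{1-\varepsilon},\qquad g_v(\varepsilon)=\varepsilon^v(1-\varepsilon)^{1-v},$$

so that $(1-\varepsilon)e^{\tau v}=\varepsilon e^{\tau(v-1)}=g_v(\varepsilon)$.

**Lemma 2.** *Let $0<v<1$ and $L\ge1$. Let $\omega$ be a finite non-atomic measure with support $[0,L]$ such that*

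$$\gamma\,\omega(A)=\omega(A+v)+\omega(A+v-1)\tag{8}$$

*for all Borel sets $A\subset[0,L]$. Then the curve $a=\gamma g_v(\varepsilon)$ lies below $a=1$ and has exactly one point where $V=v$. This point is given by the unique root $\tau$ of*

$$\int_0^ve^{\tau z}\,d\omega=\int_{L+v-1}^{L}e^{\tau(z+1)}\,d\omega.\tag{9}$$

*At this point there is a continuous front that is strictly increasing on its interface $(0,L)$.*

*Proof.* Take any point of the curve. Let $\nu$ be the probability measure proportional to $e^{\tau z}\omega$, with distribution function $H$. By (8), the measure $d(W_vH)$ equals $a\nu$ on $[0,L]$. Its masses to the left and right of this interval are

$$s_{\rm l}=(1-\varepsilon)\,\nu[0,v]>0,\qquad s_{\rm r}=\varepsilon\,\nu[L+v-1,L]>0.$$

Hence $s_{\rm l}+a+s_{\rm r}=1$, and $H$ is a continuous front for $s=s_{\rm l}$. By Lemma 1(2), $V=v$ at $s=(1-a)/2$ if and only if $s_{\rm l}=s_{\rm r}$. This is (9). The $\tau$-derivative of $\log(s_{\rm r}/s_{\rm l})$ is at least $(L+v)-v=L$, so there is exactly one root, and it is simple. ∎

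Let $0<p/q<1$. Define $(M\varphi)_k=\varphi_{k+p}+\varphi_{k+p-q}$, and let $M_n$ be the restriction of $M$ to $\{0,\dots,n-1\}$. Let $\mu_n$ be its spectral radius. The weight $e^{\tau k/q}$ conjugates $T_n$ to $g_v(\varepsilon)M_n$, so

$$\lambda_n=g_v(\varepsilon)\,\mu_n.$$

A closed walk in the graph of $M$ visits all residues mod $q$, so $\mu_n=0$ for $n<q$. Any $q$ consecutive indices form a single cycle. Hence, for $n\ge q$, the matrix $M_n$ is irreducible with period $q$, and $1=\mu_q<\mu_{q+1}<\cdots$. In particular $d^\pm$ are positive on $\{0,\dots,m\}$. So the front of Theorem 1 has exactly $m$ interfacial entries on the edges of the tongue as well.

**Theorem 2.** *For $n\ge q$, let $\varphi$ be the Perron vector of $M_n$, and let $\rho$ be the unique positive root of*

$$\sum_{k=0}^{p-1}\varphi_k\rho^k=\sum_{k=n-q+p}^{n-1}\varphi_k\rho^{k+q}.\tag{10}$$

*Put*

$$P_n=(\varepsilon_n,a_n)=\Big(\frac{\rho^q}{1+\rho^q},\ \frac{\mu_n\rho^p}{1+\rho^q}\Big),\qquad a_{q-1}=0.$$

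*Then $a_q<a_{q+1}<\cdots$ and $P_n\to(p/q,1)$. The section of the tongue $\{V=p/q\}$ at height $a_n$ is the single point $P_n$. At every other height it is an interval of positive length. In the sub-tongue $a_m<a\le a_{m+1}$, the stable front has $m$ interfacial entries.*

*Proof.* Apply Lemma 2 with $L=n/q$, $\gamma=\mu_n$, and $\omega$ of density $\varphi_k$ on $[k/q,(k+1)/q)$. With $\rho=e^{\tau/q}$, Eq. (9) becomes (10). So the tongue meets the curve $a=\lambda_n(\varepsilon)$ only at $P_n$. By Lemma 1(3), $P_n$ is the whole section at height $a_n$.

By Lemma 1(1), the tongue is closed and each of its sections is a non-empty interval. Its parts below and above $a_n$ are therefore connected, and $a-\lambda_n(\varepsilon)$ has constant sign on each. As $a\to0$ in $\Delta$ we have $\varepsilon\to1/2$, so the sign below is negative. Since $\max_\varepsilon\lambda_n<1$, the sign above is positive. Thus, on the tongue,

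$$a\le\lambda_n(\varepsilon)\iff a\le a_n.$$

This orders the $a_n$ and identifies $m$. By Theorem 1, every point of the tongue has $a\le\lambda_n(\varepsilon)$ for some $n$, so $a_n\to1$. Also $\lambda_n(v)\le1$ gives $a_n\le g_v(\varepsilon_n)/g_v(v)$. As $g_v$ has its strict maximum at $v$, it follows that $\varepsilon_n\to v$.

At any other point of the tongue, $s_-<s_+$, and both are locally continuous in $\varepsilon$. If $s>s_-$, this inequality persists when $\varepsilon$ is lowered slightly. Then $V\ge p/q$ by Theorem 1, and $V\le p/q$ by monotonicity. If $s<s_+$, we raise $\varepsilon$ instead. In either case the section has positive length. ∎

For $v=1/2$, the matrix $M_n$ is the adjacency matrix of a path, and

$$P_n=\Big(\frac12,\ \cos\frac{\pi}{n+1}\Big),\qquad n=2,3,\dots$$

In every tongue the contraction factor of the stable front is $\lambda_m/a$. It is zero only in the principal tongue $m=q-1$. The locking in the higher sub-tongues is therefore not caused by superstability.

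## 3. Minimal $N$-State Layers

### 3.1. Paths in a strip

To treat all velocities together we need a continuous version of $\mu_n$. Let $0<v<1$. Let $J$ be an interval with end points $0$ and $L\ge1$ that contains a half-open unit interval $J_0$. Unless stated otherwise, $J=[0,L)$. A *path* is a sequence in $J$ with steps $v$ or $v-1$. Let $Z_t(z)$ count the paths of $t$ steps that start in $z+\mathbb Z$. We write $\asymp$ for equality up to factors bounded above and below in terms of $v$ and $L$.

From any point of $J$, repeating one step leads into $J_0$, and a path can stay in $J_0$ for ever. The same holds backwards. Put $t_0=2\lceil L/\min(v,1-v)\rceil$. Then any $y,y'\in J$ with $y'\equiv y+tv \pmod 1$ and $t\ge t_0$ are joined by a path of $t$ steps.

Two consequences follow by altering $t_0$ steps of a path. First, prescribing the last point changes $Z_t$ by a bounded factor. Second, paths may be cut and rejoined:

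$$Z_{t+t'}(z)\asymp Z_t(z)\,Z_{t'}(z+tv).\tag{11}$$

One may take $(L+1)2^{t_0}$ as the constant, so (11) is locally uniform in $(v,L)$.

**Lemma 3.** *For $J=[0,L)$, the limit*

$$S(v,L)=\lim_{t\to\infty}\frac1t\int_0^1\log Z_t(z)\,dz$$

*exists and is continuous on $(0,1)\times[1,\infty)$. It has the following properties.*

1. *$S(v,1)=0$, $S(p/q,n/q)=\log\mu_n$, and $S(v,L)\le-\log g_v(v)$.*
2. *$S(v,L)<S(v,L')$ if $L'\ge L+1$, or if $L'>L$ and $v$ is irrational.*
3. *If $v$ is irrational, $L>1$, and $Q$ is the denominator of a convergent of $v$, then $Z_Q(z)\asymp e^{QS(v,L)}$ uniformly in $z$. This holds whichever end points $J$ contains.*

*Proof.* By (11), the integral is additive in $t$ up to a bounded error. So it equals $tS+O(1)$, locally uniformly in $(v,L)$. For each $t$ it is continuous in $(v,L)$, and hence so is $S$.

(1) For $L=1$ there is only one path. For $v=p/q$ and $L=n/q$, the paths are the walks in the graph of $M_n$. In general a path has $tv+O(1)$ steps equal to $v-1$, and the binomial estimate gives the upper bound.

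(2) Divide time into blocks of length $t_1$. We can choose $t_1$ so that each block contains a time $i$, far enough from its ends, at which $z+iv+\mathbb Z$ meets $[L,L')$. Given a path in $[0,L)$ and any set $B$ of blocks, reroute the path through $[L,L')$ inside each block of $B$. The new path determines $B$, and it arises from at most $2^{t_1|B|}$ old paths. Summing over $B$, the count grows by a factor of at least $1+2^{-t_1}$ per block.

(3) We adapt the proof of Denjoy's inequality [Herman, 1979]. The points $iv \bmod 1$, $0\le i<Q$, are $1/(2Q)$-separated and $2/Q$-dense, and $Qv$ is within $1/Q$ of an integer.

Suppose $|z-z'|\le2/Q$. Then the sets of integers $j$ with $z+iv-j\in J$ and with $z'+iv-j\in J$ agree, except at a bounded number of times $i\le Q$. Cutting at those times with (11) gives $Z_t(z)\asymp Z_t(z')$ for $t\le Q$.

For arbitrary $z$ and $z'$, choose $t<Q$ with $z+tv$ within $2/Q$ of $z'$ mod 1. Then

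$$Z_Q(z')\asymp Z_Q(z+tv)\asymp Z_{Q-t}(z+tv)\,Z_t(z+Qv)\asymp Z_{Q-t}(z+tv)\,Z_t(z)\asymp Z_Q(z).$$

Integrating the logarithm gives the claim for $[0,L)$. An orbit of the irrational rotation meets each end point at most once, so cutting at those two times covers the other choices of $J$. ∎

### 3.2. The layers and their boundaries

On $\Delta$ define the continuous function $\gamma=a/g_V(\varepsilon)$, and put

$$\Gamma_N=\{\log\gamma=S(V,N)\},\qquad N=1,2,\dots$$

The first *layer* is the set $\{\gamma\le1\}$. For $N\ge2$, the $N$th layer is the set

$$\{S(V,N-1)<\log\gamma\le S(V,N)\}.$$

By Lemma 3(2), the layers are disjoint, and so are the sets $\Gamma_N$.

**Theorem 3.**

1. *Suppose $V$ is irrational. If $\gamma\le1$, the interface of every front has length at most 1. If $\gamma>1$, every front is continuous and strictly increasing on its interface, whose length is the unique $L>1$ with $S(V,L)=\log\gamma$.*
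2. *The layers cover $\Delta$. In the $N$th layer, the front (the stable one, if $V$ is rational) has $N-1$ or $N$ interfacial sites at all times.*
3. *The tongue of velocity $p/q$ meets $\Gamma_N$ only at $P_{Nq}$. It has exactly $q$ sub-tongues in each layer $N\ge2$.*
4. *$V$ maps $\Gamma_N$ homeomorphically onto $(0,1)$. The arc $\Gamma_1$ is the parabola $a=1-2\varepsilon(1-\varepsilon)$.*

*Proof.* (1) Write $v=V$. Translate the front so that the convex hull of the support of $dH$ is $[0,L]$, and put $\omega=e^{-\tau z}dH$. Taking increments in (3) gives

$$\gamma\,\omega(A)\le\omega(A+v)+\omega(A+v-1),\tag{12}$$

with equality for $A\subset(0,L)$. Let $N_t^{\rm cl}(y)$ and $N_t^{\rm op}(y)$ count the paths of $t$ steps ending at $y$, in $[0,L]$ and in $(0,L)$ respectively. Iterating (12) gives

$$\gamma^t\,\omega[0,L]\le\int_{[0,L]}N_t^{\rm cl}\,d\omega,\qquad \gamma^t\,\omega(0,L)\ge\int_{(0,L)}N_t^{\rm op}\,d\omega.$$

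If $L\le1$, then $N_t^{\rm cl}\le2$, so $\gamma\le1$.

Let $L>1$. Then $\omega(0,L)>0$, since otherwise (12) would also exclude mass at $0$ and $L$. Taking $t=Q$ and using Lemma 3(3), we obtain $\gamma^Q\asymp e^{QS}$. Hence $\log\gamma=S(v,L)>0$, and $L$ is unique by Lemma 3(2).

Suppose $\omega$ has an atom at $z$. By (12), $\gamma^Q\omega\{z\}$ is at most the sum of $\omega\{z_Q\}$ over the paths $z,\dots,z_Q$ in $[0,L]$. There are $O(\gamma^Q)$ such paths. So there is an atom congruent to $z+Qv$ mod 1 whose mass is bounded below independently of $Q$. These atoms are distinct for distinct $Q$, which is impossible for a finite measure. Thus $H$ is continuous, and (8) holds.

If an open subinterval of $(0,L)$ had zero mass, then by (8) so would each open set reached from it by a path. These sets cover $(0,L)$, by the joining property and the density of the rotation orbit. So $H$ is strictly increasing on $(0,L)$.

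(2) and (3). For irrational $V$, part (1) and Lemma 3(2) place the point in the layer with $N-1<L\le N$, or in the first layer if $L\le1$. The count of sites follows.

For $V=p/q$, Theorem 1 gives $\mu_m<\gamma\le\mu_{m+1}$, while $S(V,N)=\log\mu_{Nq}$. So the first layer corresponds to $m=q-1$, and the $N$th layer to

$$(N-1)q\le m\le Nq-1.$$

By Theorem 2, these are $q$ consecutive sub-tongues, the last ending at $P_{Nq}$. The number of sites is $\lfloor m/q\rfloor=N-1$ or $\lceil m/q\rceil\le N$.

(4) On $\Gamma_N$, Lemma 3 gives

$$g_V(\varepsilon)\le a\le g_V(V)\,e^{S(V,N)}<g_V(V)\,e^{S(V,N+1)}\le1.$$

If $V$ stays in a compact subset of $(0,1)$, then $a$ stays away from 1. So $\varepsilon$ stays away from 0 and 1, and $a$ stays away from 0. Hence the continuous map $V:\Gamma_N\to(0,1)$ is proper. Its image contains every rational, so it is onto.

For each $v$ there is a measure satisfying the hypotheses of Lemma 2 with $L=N$ and $\gamma=e^{S(v,N)}$. For rational $v$ it is the measure used in Theorem 2. For $N=1$ it is Lebesgue measure. In the remaining cases it is supplied by part (1) at a point of $\Gamma_N$ with velocity $v$. Lemma 2 then shows that this point is unique. A proper continuous bijection onto $(0,1)$ is a homeomorphism.

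For Lebesgue measure on $[0,1]$, Eq. (9) gives $e^{\tau v}=(1+e^{2\tau})/(1+e^\tau)$. Hence $a=\varepsilon^2+(1-\varepsilon)^2$. ∎

The parabola is the zero-gap curve of Carretero-González *et al.* [1997]. The other boundaries are of a different nature.

### 3.3. Corners of the boundaries

**Theorem 4.** *Let $N\ge2$, and let $P(v)$ be the point of $\Gamma_N$ with velocity $v$. At every rational $v$, the map $P$ has a left and a right derivative, and these are linearly independent. Thus $\Gamma_N$ has a corner wherever it crosses a tongue, and its corners are dense.*

We first show that $S(\cdot,N)$ has a corner at each rational, and then transfer this to the curve. For $N=2$, the function $S$ is the growth rate of Sturmian products of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. Its corners are known from the study of the joint spectral radius [Hare *et al.*, 2011; Morris & Sidorov, 2013]. The argument below covers every $N$.

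Fix $v=p/q$, $n=Nq$ and $\mu=\mu_n$. Extend the Perron vector $\varphi$ of $M_n$ by zero. The left Perron vector is $\psi_k=c\,\varphi_{n-1-k}$, with $c>0$.

#### 3.3.1. The one-sided slopes of $S$

For $\sigma\in\{0,\pm1\}$ and a residue $r$ mod $q$, put

$$\mu\,\kappa_r^\sigma=\sum_{k\equiv r}\psi_k\,(M\varphi)_{k+\sigma}=\sum_{k\equiv r+p}(M^{\mathsf T}\psi)_k\,\varphi_{k+\sigma}.$$

By the two eigenvalue equations, the last sum agrees term by term with the sum defining $\mu\kappa^\sigma_{r+p}$, apart from boundary terms. For $\sigma=1$, these are $(M^{\mathsf T}\psi)_{-1}\varphi_0$ and $\psi_{n-1}(M\varphi)_n$. They lie in the same residue class because $q$ divides $n$, and they are equal because $\psi_k=c\varphi_{n-1-k}$. The case $\sigma=-1$ is the same, and for $\sigma=0$ there are no boundary terms.

So $\kappa_r^\sigma$ does not depend on $r$. Choose $c$ so that $\kappa^0=1$. Taking $r=0$ for $\sigma=1$ and $r=1$ for $\sigma=-1$, we get

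$$\kappa^+=\sum_{j=0}^{N-1}\psi_{jq}\,\varphi_{jq+1},\qquad \kappa^-=\sum_{j=0}^{N-1}\psi_{jq+1}\,\varphi_{jq}.$$

Now consider paths in $[0,N)$ for the velocity $v+\delta$, with $\delta$ small. Write each point as $\theta+k/q$, with $0\le\theta<1/q$ and $0\le k<n$. At each step $\theta$ advances by $\delta$ mod $1/q$. Usually $k$ moves according to $M_n$. When $\theta$ wraps around, $k$ receives an extra shift $\pm1$, with the sign of $\delta$.

These exceptional steps have frequency $q|\delta|$ and are at least $1/(q|\delta|)-1$ steps apart. For $k'\equiv k+jp$, the Perron–Frobenius theorem gives

$$(M_n^j)_{kk'}=\mu^j\varphi_k\psi_{k'}\,(1+o(1))\qquad(j\to\infty).$$

So each exceptional step contributes $\mu\kappa^\pm(1+o(1))$ to the count, in place of $\mu$. Therefore

$$S(v+\delta,N)-S(v,N)=q|\delta|\,(\log\kappa^\pm+o(1)),\qquad\delta\to0^\pm.\tag{13}$$

#### 3.3.2. The slopes are different

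We claim that $\kappa^+\kappa^-<1$. For a sequence $\phi$ and indices $i\le j$ with $i\equiv j \pmod q$, put

$$D_\phi(i,j)=\phi_{i+1}\phi_j-\phi_i\phi_{j+1}.$$

For $i<j$, bilinearity gives

$$D_{M\phi}(i,j)=\sum_{i'\in\{i+p,\,i+p-q\}}\ \sum_{j'\in\{j+p,\,j+p-q\}}D_\phi(i',j'),\tag{14}$$

and $i'\le j'$ in every term. So $M$ preserves the class of non-negative sequences with $D\ge0$. Truncation to $\{0,\dots,n-1\}$ also preserves it. The vectors $(M_n/\mu)^{qt}\mathbf 1$ converge to $\varphi$, multiplied by a positive constant on each residue class. Hence $D_\varphi\ge0$.

Put $D_r=D_\varphi(r,r+n-q)$ for $0\le r<q$. Since $N\ge2$, we have $D_{q-1}=\varphi_q\varphi_{n-1}>0$. For $r\le q-2$, Eq. (14) gives $\mu^2D_r\ge D_{r'}$, where $r'=r+p \bmod q$. Repeatedly adding $p$ leads to $q-1$, so every $D_r$ is positive.

It follows that

$$x_j=\frac{\varphi_{jq+1}}{\varphi_{jq}},\qquad y_j=\frac{\psi_{jq+1}}{\psi_{jq}}=\frac{\varphi_{n-2-jq}}{\varphi_{n-1-jq}}$$

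are both non-increasing and non-constant on $0\le j<N$. The weights $\pi_j=\psi_{jq}\varphi_{jq}$ sum to 1, and

$$\sum_j\pi_jx_j=\kappa^+,\qquad\sum_j\pi_jy_j=\kappa^-,\qquad\sum_j\pi_jx_jy_j=\kappa^0=1.$$

Therefore

$$1-\kappa^+\kappa^-=\frac12\sum_{i,j}\pi_i\pi_j(x_i-x_j)(y_i-y_j)>0.$$

For example, $v=1/2$ and $N=2$ give $\kappa^\pm=2/\sqrt5$.

#### 3.3.3. The one-sided tangents of $\Gamma_N$

Let $\ell(\varepsilon)$ be the left Perron vector of $T_n$, normalized to have sum 1. Let $e_k(\varepsilon)=\sum_{l\ge n}K_{kl}$ for $0\le k<n$. Near $P(v)$, introduce

$$\xi=a-\lambda_n(\varepsilon),\qquad\eta=\ell\cdot e-s.$$

On the curve $\xi=0$, the front $H$ built in the proof of Lemma 2 has values $y_k=H(k/q)$ that satisfy $ay=T_ny+e-s_{\rm l}\mathbf 1$. Pairing with $\ell$ gives $\ell\cdot e=s_{\rm l}$, so $\eta=(s_{\rm l}-s_{\rm r})/2$ on that curve. This has a simple zero at $P(v)$. Thus $(\xi,\eta)$ are smooth local coordinates centred at $P(v)$.

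Now evaluate all quantities at $P(v+\delta)$, keeping the matrix $T_n$ built from $p/q$. By the definition of $\Gamma_N$,

$$\log(a/\lambda_n)=\tau\delta+S(v+\delta,N)-S(v,N).$$

With $\tau_0$ the value of $\tau$ at $P(v)$, Eq. (13) gives

$$\frac{\xi}{\lambda_n\delta}\to A_\pm=\tau_0\pm q\log\kappa^\pm\qquad(\delta\to0^\pm).$$

By Sec. 3.3.2, $A_+\ne A_-$.

At $P(v+\delta)$ there is a continuous front $H$ with interface $(0,N)$. For $0\le z\le1/q$, put

$$Y(z)=\big(H(z+k/q)\big)_{0\le k<n},\qquad X(z)=\ell\cdot Y(z).$$

Whenever $z$ and $z+\delta$ both lie in $[0,1/q]$, Eq. (3) reads

$$aY(z)=T_nY(z+\delta)+e-s\mathbf 1.\tag{15}$$

Pairing with $\ell$ gives the exact scalar recurrence

$$X(z+\delta)-X(z)=\frac{\xi X(z)-\eta}{\lambda_n}.\tag{16}$$

As $\delta\to0$, both $\xi$ and $\eta$ tend to zero. So $X$ varies by $o(1)$ on any interval of length $|\delta|$. The same holds for each component of $Y$, because the components are non-decreasing and $\ell$ is positive.

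By (15), any limit point $y$ of $Y(0)$ solves $ay=T_ny+e-s\mathbf 1$ at $P(v)$, with $y_0=0$. Solutions of this system differ by multiples of the positive Perron vector, so $y$ is unique. It consists of the values at the points $k/q$ of the front at $P(v)$. The entries of $Y(1/q)$ are those of $Y(0)$ shifted by one place, followed by 1. Hence $X(0)\to X_0$ and $X(1/q)\to X_1$, where $X_0<X_1$ do not depend on the sign of $\delta$.

Sum the linear recurrence (16) over $\lfloor1/(q|\delta|)\rfloor$ steps, from one end of $[0,1/q]$ to within $|\delta|$ of the other. Solving for $\eta$ shows that $\eta/(\lambda_n\delta)$ has limits $B_\pm$, given by

$$X_1-X_0=(A_\pm X_0-B_\pm)\,\frac{e^{A_\pm/q}-1}{A_\pm}.$$

The last factor is read as $1/q$ if $A_\pm=0$. So the one-sided derivatives of $P$ exist, and in the coordinates $(\xi,\eta)$ they equal $\lambda_n(A_\pm,B_\pm)$.

The invertible linear map $(A,B)\mapsto(A,AX_0-B)$ sends them to positive multiples of

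$$\big(e^{A_\pm/q}-1,\ X_1-X_0\big).$$

These two vectors are linearly independent, because $A_+\ne A_-$ and $X_1>X_0$. This proves Theorem 4. ∎

## 4. Generalizations

Theorem 1 applies as it stands to the diffusive lattice $w_0=1-\varepsilon$, $w_{\pm1}=\varepsilon/2$, where $0<\varepsilon<1$ and the front is driven by the offset $b$. For $|p/q|<1$ and $n\ge q$, the matrix $T_n$ is irreducible, so the $\lambda_n$ increase strictly. Every such tongue in the $(b,a)$ plane is therefore an infinite chain, pinched exactly at the heights $a=\lambda_n$. For the pinning region these heights are

$$\lambda_n=1-\varepsilon+\varepsilon\cos\frac{\pi}{n+1},$$

the discrete-time counterpart of the couplings found by Elmer [2006].

The theorem also covers planar fronts on $\mathbb Z^d$ with an integer normal vector. One replaces $w_j$ by the total weight of the neighbours whose scalar product with the normal is $j$.

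Two limitations remain. We have described the fronts and the velocity of every step-like initial state, but we have not shown that such a state converges to a front. Also, the formulas depend on the local map being affine between its flat parts, and they say nothing about the tongues of smooth local maps.

## References

Campbell, D. K., Galeeva, R., Tresser, C. & Uherka, D. J. [1996] "Piecewise linear models for the quasiperiodic transition to chaos," *Chaos* **6**, 121–154.

Carretero-González, R. [1997] "Low dimensional travelling interfaces in coupled map lattices," *Int. J. Bifurcation and Chaos* **7**, 2745; arXiv:chao-dyn/9801026.

Carretero-González, R., Arrowsmith, D. K. & Vivaldi, F. [1997] "Mode-locking in coupled map lattices," *Physica D* **103**, 381–403.

Carretero-González, R., Arrowsmith, D. K. & Vivaldi, F. [2000] "One-dimensional dynamics for traveling fronts in coupled map lattices," *Phys. Rev. E* **61**, 1329–1336.

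Coutinho, R. & Fernandez, B. [1998] "Fronts and interfaces in bistable extended mappings," *Nonlinearity* **11**, 1407–1433.

Coutinho, R. & Fernandez, B. [2004] "Fronts in extended systems of bistable maps coupled via convolutions," *Nonlinearity* **17**, 23–47.

Elmer, C. E. [2006] "Finding stationary fronts for a discrete Nagumo and wave equation; construction," *Physica D* **218**, 11–23.

Fernandez, B. [1996] "Existence and stability of steady fronts in bistable coupled map lattices," *J. Stat. Phys.* **82**, 931–950.

Hare, K. G., Morris, I. D., Sidorov, N. & Theys, J. [2011] "An explicit counterexample to the Lagarias–Wang finiteness conjecture," *Adv. Math.* **226**, 4667–4701.

Herman, M. R. [1979] "Sur la conjugaison différentiable des difféomorphismes du cercle à des rotations," *Publ. Math. IHÉS* **49**, 5–233.

Holzer, M., Richey, Z., Rush, W. & Schmidgall, S. [2022] "Locked fronts in a discrete time discrete space population model," *J. Math. Biol.* **85**; arXiv:2009.05633.

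Kaneko, K. [1984] "Period-doubling of kink-antikink patterns, quasiperiodicity in antiferro-like structures and spatial intermittency in coupled logistic lattice," *Prog. Theor. Phys.* **72**, 480–486.

Morris, I. D. & Sidorov, N. [2013] "On a Devil's staircase associated to the joint spectral radii of a family of pairs of matrices," *J. Eur. Math. Soc.* **15**, 1747–1782.

Simpson, D. J. W. & Meiss, J. D. [2009] "Shrinking point bifurcations of resonance tongues for piecewise-smooth, continuous maps," *Nonlinearity* **22**, 1123–1144.

Yang, W.-M. & Hao, B.-L. [1987] "How the Arnold tongues become sausages in a piecewise linear circle map," *Commun. Theor. Phys.* **8**, 1–15.
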